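\documentclass[11pt,a4paper]{article}
\usepackage{mathrsfs}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathbb{F}_2}
\newcommand{\G}{\mathscr{G}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{questions}{Questions}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmaa}{Theorem A'}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\begin{document}
\title{Negative feedback is almost local in Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Boolean network without fixed point has a negative cycle in its global interaction graph, but Ruet showed that it need not have one in any local interaction graph. We prove that a nearly local form of this rule of Thomas holds for all networks: if a network with $n$ components has no fixed point, then the union of $O(\log^2 n)$ of its local interaction graphs contains a negative cycle. The same is true inside every minimal trap space which is not a point, and for multivalued networks, whatever the number of levels. The method also gives a local form of Robert's convergence theorem. We show that the structural statement behind the latter fails if $O(\log^2 n)$ is replaced by any constant.
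\end{abstract}

\section{Introduction}

Let $f:\B^n\to\B^n$ be a Boolean network, describing $n$ components which switch each other on and off. At each state $x$, the discrete partial derivatives of $f$ define a signed directed graph $\G(f)(x)$, the local interaction graph. The union of these $2^n$ graphs is the global interaction graph $\G(f)$. R.~Thomas \cite{Tho81} predicted that multistationarity requires a positive cycle of interactions, and that sustained oscillation requires a negative one.

Both predictions are theorems about $\G(f)$ \cite{Ara08,RRT08,Ric10}. However, the edges of a cycle of $\G(f)$ may act in unrelated states, and much work has gone into finding cycles whose edges act together. This succeeded for positive cycles: two fixed points force a positive cycle in a single graph $\G(f)(x)$ \cite{RRT08}. It also succeeded for unsigned cycles \cite{SD05}. For negative cycles it is impossible. Richard \cite{Ric10} gave a multivalued counterexample, and Ruet \cite{Rue17} then constructed a Boolean network which has no fixed point and no negative cycle in any $\G(f)(x)$.

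As Richard observed, one is therefore forced to take a union of local graphs. The counterexamples do not tell how large this union must be. In those of \cite{Ric10,Rue17} two graphs are enough, while the obvious upper bound is $n$, one graph for each edge of the cycle. This leads to the following questions.

\begin{questions}
\begin{enumerate}
\item If $f$ has no fixed point, how many local graphs are needed to exhibit a negative cycle?
\item Can they be taken in the region of the state space where the oscillation takes place?
\item In the multivalued case, does the answer depend on the number of levels?
\item A network with no cycle in $\G(f)$ converges in $n$ synchronous steps \cite{Rob86}, whereas a network with no local cycle may fail to converge. How much locality can be kept without losing convergence?
\end{enumerate}
\end{questions}

Theorem A shows that $8(\lfloor\log_2 n\rfloor+1)^2$ local graphs always suffice in Question 1, and answers Question 2 positively for minimal trap spaces. It makes no assumption on the network. We know of no published bound of order smaller than $n$ for general networks. Theorem B gives the same polylogarithmic bound in Question 4. Theorem C extends Theorem A to multivalued networks, with a bound that does not involve the number of levels.

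Our proof is modelled on the classical argument for $\G(f)$ \cite{Ara08}: take an initial strong component, note that it is monotone up to a change of coordinates, and fix it. Neither the first nor the last of these steps survives when only a few local graphs may be used, and each needs a substitute. In Section \ref{sec:initial}, we show that every network has an \emph{almost initial} vertex. Each vertex with a local path to it can be reached back from it through $O(\log^2 n)$ local graphs. In Section \ref{sec:modules}, we show that a monotone part of a network either contains a self-sustaining pattern, or is driven from outside along local paths. Theorem A follows from these two facts. Theorem B is proved in Section \ref{sec:robert}, and Section \ref{sec:addition} contains Theorem C and some consequences.

\section{Definitions and statement of results}

We write $[n]=\{1,\ldots,n\}$. The vectors $e^1,\ldots,e^n$ form the standard basis of $\B^n$, and $e^I=\sum_{i\in I}e^i$. We order $\B$ by $0<1$, and $\B^n$ coordinatewise.

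\subsection{Boolean networks}

Let $f:\B^n\to\B^n$, with $n\geqslant1$. Its \emph{synchronous dynamics} is given by the iterates $f^t$. In its \emph{asynchronous dynamics}, a state $x$ may move to $x+e^i$ for any $i$ with $f_i(x)\neq x_i$. A \emph{cyclic attractor} is a terminal strong component of the asynchronous dynamics with more than one state.

A \emph{subcube} $\kappa$ is obtained by prescribing the values of some coordinates, called \emph{fixed}. The other coordinates are \emph{free}, and their number is the \emph{dimension} of $\kappa$. The \emph{subnetwork} $f\res_\kappa:\kappa\to\kappa$ updates the free coordinates according to $f$ and leaves the fixed ones unchanged. We regard it as a Boolean network on the free coordinates.

A subcube $\kappa$ is a \emph{trap space} if $f(\kappa)\subseteq\kappa$ \cite{KBS15}. The whole cube is a trap space, and the trap spaces of dimension $0$ are the fixed points. If $\kappa$ is a trap space, the trap spaces of $f\res_\kappa$ are exactly those of $f$ contained in $\kappa$. A minimal trap space of positive dimension contains no fixed point, so it contains a cyclic attractor.

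\subsection{Interaction graphs}

The \emph{local interaction graph} $\G(f)(x)$ has vertex set $[n]$, and an edge $(j,i)$ whenever $f_i(x)\neq f_i(x+e^j)$. This edge is positive if $f_i$ takes the value $1$ at the one of $x,x+e^j$ whose $j$-th coordinate is $1$, and negative otherwise. Loops are allowed. The \emph{global interaction graph} $\G(f)$ is the union of all the $\G(f)(x)$. An edge always comes with its sign, so $\G(f)$ may contain two edges from $j$ to $i$. For $x\in\kappa$, the graph $\G(f\res_\kappa)(x)$ is the subgraph of $\G(f)(x)$ induced by the free coordinates.

Walks, paths and cycles are directed. A walk may be empty and may repeat vertices. Its sign is the product of the signs of its edges. The edges of a closed walk can be partitioned into cycles, so a negative closed walk contains a negative cycle.

Let $I(i)$ be the set of in-neighbours of $i$ in $\G(f)$, that is, the set of variables on which $f_i$ depends. We shall use the following evident property.
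\begin{equation}\label{eq:dep}
\text{The edges of $\G(f)(x)$ with head $i$ depend only on $(x_j)_{j\in I(i)}$.}
\end{equation}

\subsection{Degrees of locality}

\begin{definition}
A set of edges of $\G(f)$ is \emph{$k$-local} if it is contained in the union of at most $k$ local interaction graphs of $f$. A walk or a cycle is $k$-local if its set of edges is. For $u,v\in[n]$, let $\delta(u,v)$ be the least $k$ such that there is a $k$-local walk from $u$ to $v$, and $\infty$ if there is no walk.
\end{definition}

Thus $1$-local means \emph{local} in the usual sense. We have $\delta(v,v)=0$ and, by concatenation of walks,
$$
\delta(u,w)\leqslant\delta(u,v)+\delta(v,w).
$$
The function $\delta$ is not symmetric.

\subsection{Statement of results}

We first collect the earlier results closest to ours; see \cite{Ric19} for a survey. An \emph{and-net} is a network in which each $f_i$ is a conjunction of literals on distinct variables.

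\begin{theorem}\label{th:known}
Let $f$ be a Boolean network with $n$ components.
\begin{enumerate}
\item If $\G(f)$ has no cycle, then $f^n$ is constant \cite{Rob86}.
\item If $\G(f)$ has no local cycle, then $f$ has exactly one fixed point, but its iterates need not converge to it \cite{SD05}.
\item If $f$ has no fixed point, or more generally has a cyclic attractor, then $\G(f)$ has a negative cycle \cite{Ara08,Ric10}.
\item If $f$ has no fixed point, then $\G(f)$ has a local negative cycle provided $f$ is non-expansive for the Hamming distance \cite{Ric11}, or $n\leqslant5$ \cite{TFC19}.
\item There are networks with no fixed point and no local negative cycle, among and-nets \cite{Rue17} and for $n=6$ \cite{Ton19,FK18}.
\end{enumerate}
\end{theorem}

Throughout the paper, let
$$
K(n)=8\,(\lfloor\log_2 n\rfloor+1)^2.
$$

\begin{thma}
Every Boolean network with $n$ components and no fixed point has a $K(n)$-local negative cycle.

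More precisely, let $\kappa$ be a minimal trap space of dimension $m\geqslant1$ of any Boolean network $f$. Then there are at most $K(m)$ states in $\kappa$ whose local interaction graphs together contain a negative cycle on the free coordinates of $\kappa$.
\end{thma}

\begin{thmb}
\begin{enumerate}
\item If $f:\B^n\to\B^n$ has no $K(n)$-local cycle, then there are a state $z$ and an ordering $i_1,\ldots,i_n$ of $[n]$ such that, for each $t$, we have $f_{i_t}(x)=z_{i_t}$ whenever $x$ agrees with $z$ on $i_1,\ldots,i_{t-1}$. In particular, $f_{i_1}$ and $f^n$ are constant.
\item For every $k$, there is an and-net $f$ with no $k$-local cycle such that no $f_i$ is constant.
\end{enumerate}
\end{thmb}

The multivalued version, Theorem C, is stated in Section \ref{sec:multi}.

\section{First ingredient: Almost initial vertices}
\label{sec:initial}

Every finite directed graph has a vertex $v$ which reaches all the vertices that reach it. We prove a quantitative analogue for $\delta$. Signs play no role in this section. Put
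$$
L=\lfloor\log_2 n\rfloor,\qquad c=4(L+1),\qquad C=c+2,\qquad R=2LC+c.
$$
Then $R=8L^2+16L+4$, so that $R+2\leqslant K(n)$.

\begin{proposition}\label{prop:initial}
Every Boolean network with $n$ components has a vertex $v$ such that $\delta(v,u)\leqslant R$ for all $u$ with $\delta(u,v)\leqslant1$.
\end{proposition}

The idea is to walk backwards for ever in $\G(f)$ while using few local graphs. Two pieces of the walk can be made to act at the same states unless some variable regulates both. Such a variable offers a shortcut over everything between the two pieces. We therefore always take the shortcut which passes over the most, as measured on a logarithmic scale. The doubling argument which follows is in the spirit of union by size \cite{Tar75} and of the logarithmic bound on registers in parity games \cite{Leh18}.

\subsection{Supports and steps}

The \emph{support} $\supp W$ of a walk $W$ is the union of the sets $I(i)$, where $i$ ranges over the heads of the edges of $W$. A nonempty walk has a nonempty support.

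\begin{lemma}\label{lem:glue}
A union of $k$-local walks with pairwise disjoint supports is $k$-local.
\end{lemma}
\begin{proof}
Let the walk $W_h$ be covered by the local graphs at $x^{h,1},\ldots,x^{h,k}$. For each $t\leqslant k$, choose a state $x^t$ which agrees with $x^{h,t}$ on $\supp W_h$ for every $h$. By \eqref{eq:dep}, each edge of $W_h$ which lies in $\G(f)(x^{h,t})$ lies in $\G(f)(x^t)$.
\end{proof}

A \emph{step} is a nonempty walk all of whose edges, except possibly the first, lie in one local graph. Every step is $2$-local. The first edge is exempted in order to have the following closure property.

\begin{lemma}\label{lem:short}
If $W$ is a step ending at $v$ and $u\in\supp W$, then there is a step from $u$ to $v$.
\end{lemma}
\begin{proof}
Some edge of $W$ has a head $i$ with $u\in I(i)$. Take an edge $(u,i)$ of $\G(f)$, followed by the part of $W$ which comes after that edge of $W$.
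\end{proof}

\subsection{Levels}

Suppose, for the rest of this section, that Proposition \ref{prop:initial} fails for $f$. For each vertex $b$ we can then choose a vertex $p(b)$ such that
\begin{equation}\label{eq:far}
\delta(p(b),b)\leqslant1\qquad\text{and}\qquad\delta(b,p(b))>R.
\end{equation}
In particular $p(b)\neq b$, so there is a step from $p(b)$ to $b$. For vertices $u,v$ and an integer $t\geqslant0$, let
$$
N_t(u,v)=\{\,b\in[n]:\ \delta(u,p(b))\leqslant t\ \text{ and }\ \delta(b,v)\leqslant t\,\}.
$$

\begin{definition}
The \emph{level} $\lambda(v)$ of a vertex $v$ is the largest integer $\ell\geqslant0$ for which there is a step from some vertex $u$ to $v$ with
$$
|N_{\ell C}(u,v)|\geqslant2^\ell .
$$
\end{definition}

The value $\ell=0$ qualifies, because $v\in N_0(p(v),v)$. No value with $2^\ell>n$ does. Hence $\lambda(v)$ is well defined, and $0\leqslant\lambda(v)\leqslant L$.

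Start from any vertex $v_0$. Given $v_i$, put $\lambda_i=\lambda(v_i)$ and choose a step $W_i$, from a vertex $v_{i+1}$ to $v_i$, such that
\begin{equation}\label{eq:heavy}
|N_{\lambda_iC}(v_{i+1},v_i)|\geqslant2^{\lambda_i}.
\end{equation}
This defines an infinite sequence of steps $W_0,W_1,\ldots$

\subsection{Colouring the steps}

The \emph{colour} of an index $i$ is the pair formed by $\lambda_i$ and the parity of the number of indices $h<i$ with $\lambda_h=\lambda_i$. There are at most $2(L+1)$ colours.

\begin{lemma}\label{lem:colour}
If two distinct indices have the same colour, then the corresponding steps have disjoint supports.
\end{lemma}
\begin{proof}
Otherwise, choose $i<m$ of the same colour and a vertex $u\in\supp W_i\cap\supp W_m$, with $m-i$ as small as possible. Put $\ell=\lambda_i=\lambda_m$ and $t=\ell C$.

By minimality, among $W_i,\ldots,W_{m-1}$ the steps of any one colour have pairwise disjoint supports. By Lemma \ref{lem:glue} they form a $2$-local set. The union of $W_i,\ldots,W_{m-1}$ is therefore $c$-local, and
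\begin{equation}\label{eq:cheap}
\delta(v_{h'},v_h)\leqslant c\qquad\text{for } i\leqslant h\leqslant h'\leqslant m.
\end{equation}
By Lemma \ref{lem:short}, there is a step from $u$ to $v_i$, and there is a step from $u$ to $v_m$. The second of these, together with \eqref{eq:cheap}, gives
\begin{equation}\label{eq:dom}
\delta(u,v_h)\leqslant c+2=C\qquad\text{for } i\leqslant h\leqslant m.
\end{equation}

Since $i$ and $m$ have the same colour, the number of indices $h$ with $i\leqslant h<m$ and $\lambda_h=\ell$ is even. So there is an index $j$ with $i<j<m$ and $\lambda_j=\ell$. By \eqref{eq:heavy}, the sets
$$
A=N_t(v_{i+1},v_i)\qquad\text{and}\qquad A'=N_t(v_{j+1},v_j)
$$
both have at least $2^\ell$ elements.

These two sets are disjoint. Indeed, if $b\in A\cap A'$, then by \eqref{eq:cheap}
$$
\delta(b,p(b))\leqslant\delta(b,v_j)+\delta(v_j,v_{i+1})+\delta(v_{i+1},p(b))\leqslant t+c+t\leqslant R,
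$$
which contradicts \eqref{eq:far}.

Both sets are contained in $N_{t+C}(u,v_i)$. Indeed, let $h\in\{i,j\}$ and $b\in N_t(v_{h+1},v_h)$. Then \eqref{eq:dom} gives $\delta(u,p(b))\leqslant C+t$, and \eqref{eq:cheap} gives $\delta(b,v_i)\leqslant t+c$.

Hence $|N_{(\ell+1)C}(u,v_i)|\geqslant2^{\ell+1}$. As there is a step from $u$ to $v_i$, we get $\lambda(v_i)\geqslant\ell+1$, a contradiction.
\end{proof}

Supports are nonempty subsets of $[n]$, so by Lemma \ref{lem:colour} each colour is used by at most $n$ indices. But there are infinitely many indices and finitely many colours. This contradiction proves Proposition \ref{prop:initial}.

\section{Second ingredient: Monotone modules}
\label{sec:modules}

A set $B\subseteq[n]$ is a \emph{monotone module} of $f$ if no negative edge of $\G(f)$ has both ends in $B$. Equivalently, $f_i$ is non-decreasing in $x_j$ for all $i,j\in B$. The edges entering or leaving $B$ are unrestricted. We say that $B$ \emph{carries a trap} if $f$ has a trap space whose set of fixed coordinates is a nonempty subset of $B$.

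\begin{proposition}\label{prop:module}
If a monotone module $B$ carries no trap, then for every $v\in B$ there is a local path to $v$ from a vertex outside $B$.
\end{proposition}

It is easy to find such a path in $\G(f)$. The point is that all its edges act at one state, however long the path is.

\subsection{Extreme responses}

Fix a monotone module $B$, and write states as pairs $(y,q)$ with $y\in\B^B$ and $q\in\B^{[n]\setminus B}$. Define $f^-,f^+:\B^B\to\B^B$ by
$$
f^-_i(y)=\min_q f_i(y,q),\qquad f^+_i(y)=\max_q f_i(y,q)\qquad(i\in B).
$$
Both maps are order-preserving, and $f^-\leqslant f^+$. For a subcube $\sigma$ of $\B^B$, let $\mu(\sigma)$ be the least fixed point of $f^+\res_\sigma$, and let $\nu(\sigma)$ be the greatest fixed point of $f^-\res_\sigma$. They exist by the Knaster--Tarski theorem \cite{Tar55}. If $w$ is a free coordinate of $\sigma$, let $\sigma_w^0$ and $\sigma_w^1$ be the halves of $\sigma$ defined by $y_w=0$ and $y_w=1$.

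A \emph{raising sequence} in $\sigma$ starts at the least point of $\sigma$. As long as the current point $y$ has a free coordinate $i$ with $y_i=0$ and $f_i^+(y)=1$, it switches one such coordinate on. Dually, a \emph{lowering sequence} starts at the greatest point of $\sigma$, and switches off free coordinates $i$ with $y_i=1$ and $f^-_i(y)=0$ for as long as possible.

\begin{lemma}\label{lem:tarski}
\begin{enumerate}
\item Every raising sequence in $\sigma$ ends at $\mu(\sigma)$, and every lowering sequence ends at $\nu(\sigma)$.
\item For every free coordinate $w$ of $\sigma$, we have $\nu(\sigma_w^0)\leqslant\nu(\sigma)$ and $\mu(\sigma_w^1)\geqslant\mu(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By duality, we need only treat $\nu$. Let $z\in\sigma$ satisfy $z_i\leqslant f^-_i(z)$ for all free coordinates $i$ of $\sigma$. If $z\leqslant y$ and $f_i^-(y)=0$ with $i$ free, then $z_i=0$. So a lowering sequence never leaves the set $\{y:y\geqslant z\}$.

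At the last point $y$ of the sequence, the free coordinates which are on satisfy $f^-_i(y)=1$ by definition. Those which were switched off satisfy $f^-_i(y)=0$ by monotonicity. So $y$ is a fixed point of $f^-\res_\sigma$, and taking $z=\nu(\sigma)$ shows that $y=\nu(\sigma)$. Taking $z=\nu(\sigma_w^0)$ gives point 2.
\end{proof}

\subsection{Controlled coordinates}

\begin{definition}
A subcube $\sigma$ of $\B^B$ \emph{controls} a fixed coordinate $t\in B$ of $\sigma$ if
$$
f^+_t(\mu(\sigma))=1\qquad\text{and}\qquad f^-_t(\nu(\sigma))=0.
$$
\end{definition}

\begin{lemma}\label{lem:control}
If $\sigma$ controls $t$, then there is a state $(y,q)$ with $y\in\sigma$ such that $\G(f)(y,q)$ contains a walk to $t$ from a vertex outside $B$.
\end{lemma}
\begin{proof}
We use induction on the dimension of $\sigma$, for all $t$ at once. If $\sigma=\{y\}$, then $q\mapsto f_t(y,q)$ takes both values. It therefore differs at two adjacent values of $q$, which gives an edge to $t$ from outside $B$.

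Let $\sigma$ have positive dimension. If one of its halves controls $t$, the induction hypothesis applies, so assume that none does. For each free coordinate $w$, Lemma \ref{lem:tarski} and monotonicity give $f_t^-(\nu(\sigma_w^0))=0$ and $f_t^+(\mu(\sigma_w^1))=1$. Since neither half controls $t$, it follows that
\begin{equation}\label{eq:needed}
f_t^+(\mu(\sigma_w^0))=0\qquad\text{and}\qquad f_t^-(\nu(\sigma_w^1))=1
\end{equation}
for every free coordinate $w$.

Let $\bot$ and $\top$ be the least and greatest points of $\sigma$. If a free coordinate $w$ were $0$ in $\mu(\sigma)$, a raising sequence in $\sigma$ would also be one in $\sigma_w^0$. We would get $\mu(\sigma_w^0)=\mu(\sigma)$, contrary to \eqref{eq:needed}. Hence $\mu(\sigma)=\top$, and dually $\nu(\sigma)=\bot$.

Let $w$ be the last coordinate switched on in some raising sequence in $\sigma$. Without its last move, this is a raising sequence in $\sigma_w^0$. Thus
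\begin{equation}\label{eq:last}
\mu(\sigma_w^0)=\top+e^w\qquad\text{and}\qquad f^+_w(\top+e^w)=1.
\end{equation}
Dually, let $w'$ be the last coordinate switched off in some lowering sequence, so that $\nu(\sigma_{w'}^1)=\bot+e^{w'}$. By \eqref{eq:needed},
$$
f^+_t(\top+e^w)=0\qquad\text{and}\qquad f^-_t(\bot+e^{w'})=1.
$$
If $w\neq w'$, then $\bot+e^{w'}\leqslant\top+e^w$, which is impossible because $f^-\leqslant f^+$ and both maps preserve order. So $w=w'$. A point $y\in\sigma$ lies below $\top+e^w$ if $y_w=0$, and above $\bot+e^w$ if $y_w=1$. Therefore
$$
f_t(y,q)=y_w\qquad\text{for all $y\in\sigma$ and all $q$,}
$$
and the edge $(w,t)$ belongs to $\G(f)(y,q)$ for all such $y$ and $q$.

Finally, $\sigma_w^0$ controls $w$. The first condition is \eqref{eq:last}. For the second, $\nu(\sigma_w^0)\leqslant\nu(\sigma)=\bot$, and $f_w^-(\bot)=0$ because $\bot$ is a fixed point of $f^-\res_\sigma$. By induction, there is a state $(y,q)$ with $y\in\sigma_w^0$ whose local graph contains a walk to $w$ from outside $B$. We extend this walk by the edge $(w,t)$.
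\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:module}]
Suppose that $f^+$ has a fixed point $z$ whose set $Z$ of zero coordinates is nonempty. If $y$ vanishes on $Z$, then $y\leqslant z$, so $f_i(y,q)\leqslant f_i^+(z)=0$ for all $i\in Z$ and all $q$. The states which vanish on $Z$ then form a trap space, contrary to the hypothesis. So the all-one vector is the only fixed point of $f^+$. Dually, $0$ is the only fixed point of $f^-$.

Let $\sigma=\{y\in\B^B:y_v=0\}$. We have $f_v^+(\mu(\sigma))=1$, since otherwise $\mu(\sigma)$ would be a fixed point of $f^+$ with a zero coordinate. By Lemma \ref{lem:tarski}, $\nu(\sigma)\leqslant\nu(\B^B)=0$, so $f_v^-(\nu(\sigma))=0$. Thus $\sigma$ controls $v$, and Lemma \ref{lem:control} gives a local walk to $v$ from outside $B$. This walk contains the required path.
\end{proof}

\subsection{Proof of Theorem A}

The next lemma is the usual balance argument for signed graphs \cite{Har53}, applied to a set on which the walks involved use few local graphs.

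\begin{lemma}\label{lem:balance}
Suppose that $f$ has no $K(n)$-local negative cycle. Let $v$ be given by Proposition \ref{prop:initial}, and let $B=\{u:\delta(u,v)\leqslant1\}$. Then there is a map $\varepsilon:B\to\{-1,+1\}$ such that every edge $(u,u')$ of $\G(f)$ with both ends in $B$ has sign $\varepsilon(u)\varepsilon(u')$.
\end{lemma}
\begin{proof}
Since $R+2\leqslant K(n)$, every $(R+2)$-local closed walk is positive. For $u\in B$, choose a local walk $P_u$ from $u$ to $v$ and an $R$-local walk $Q_u$ from $v$ to $u$. Let $\varepsilon(u)$ be the sign of $P_u$. The closed walk $Q_uP_u$ is $(R+1)$-local, so $Q_u$ also has sign $\varepsilon(u)$. For an edge $a=(u,u')$ with both ends in $B$, the closed walk $Q_u\,a\,P_{u'}$ is $(R+2)$-local, hence positive. So $a$ has sign $\varepsilon(u)\varepsilon(u')$.
\end{proof}

\begin{proof}[Proof of Theorem A]
A network without fixed point has a minimal trap space of dimension $m\geqslant1$, and $K(m)\leqslant K(n)$. So it suffices to prove the second assertion. Replacing $f$ by $f\res_\kappa$, we may assume that the only trap space of $f$ is the whole cube $\B^n$. We must then find a $K(n)$-local negative cycle.

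Suppose that there is none, and take $v$, $B$ and $\varepsilon$ as in Lemma \ref{lem:balance}. Let $J=\{u\in B:\varepsilon(u)=-1\}$, and define
$$
g(x)=f(x+e^J)+e^J.
$$
The trap spaces of $g$ are the translates of those of $f$ by $e^J$, so $B$ carries no trap of $g$. The graph $\G(g)(x)$ is obtained from $\G(f)(x+e^J)$ by changing the sign of the edges with exactly one end in $J$. Hence $B$ is a monotone module of $g$, and $f$ and $g$ have the same local paths when signs are ignored.

By Proposition \ref{prop:module}, some vertex $u\notin B$ has a local path to $v$. Then $\delta(u,v)\leqslant1$, which contradicts the definition of $B$.
\end{proof}

\subsection{Reformulation for and-nets}

For an and-net, the obstructions to locality can be read off $\G(f)$. Following \cite{RR13}, a \emph{delocalizing triple} of a cycle is a triple $(i,j,k)$ such that $j,k$ are distinct vertices of the cycle, and $(i,j),(i,k)$ are edges of opposite signs which do not belong to the cycle. In the counterexample of \cite{Rue17}, every negative cycle has such a triple. Theorem A limits how far this can be pushed.

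\begin{thmaa}
Every and-net with $n$ components and no fixed point has a negative cycle whose vertices can be coloured with $K(n)$ colours in such a way that $j$ and $k$ have different colours for every delocalizing triple $(i,j,k)$ of the cycle.
\end{thmaa}
\begin{proof}
Take a negative cycle covered by the local graphs at $x^1,\ldots,x^{K(n)}$. Give its vertex $j$ a colour $t$ such that the edge of the cycle entering $j$ lies in $\G(f)(x^t)$. Then all the literals of $f_j$, except perhaps the one on the predecessor of $j$, are true at $x^t$. For a delocalizing triple $(i,j,k)$, the vertex $i$ precedes neither $j$ nor $k$ on the cycle, and $f_j,f_k$ contain opposite literals on $x_i$. So $j$ and $k$ cannot have the same colour.
\end{proof}

\section{Networks without almost local cycles}
\label{sec:robert}

This section proves Theorem B.

\subsection{Convergence}

Assume that $f$ has no $K(n)$-local cycle, and let $v$ be given by Proposition \ref{prop:initial}. If $\G(f)$ had an edge $(u,v)$, we would have $\delta(u,v)\leqslant1$ and so $\delta(v,u)\leqslant R$. This would give a nonempty $(R+1)$-local closed walk, and hence a $K(n)$-local cycle. Thus $v$ has no in-neighbour, and $f_v$ is a constant $z_v$. Put $i_1=v$.

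If $n>1$, the subnetwork on the subcube $x_v=z_v$ has no $K(n-1)$-local cycle. By induction on $n$, it provides $i_2,\ldots,i_n$ and the remaining coordinates of $z$. For any $x$, induction on $t$ shows that $f^t(x)$ agrees with $z$ on $i_1,\ldots,i_t$. So $f^n(x)=z$, and point 1 of Theorem B is proved.

\subsection{No constant suffices}

We use the following result of Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHL15}, which rests on a theorem of Haight on difference sets \cite{Hai73}.

\begin{theorem}\label{th:haight}
For every $k\geqslant1$, there is a finite directed graph $D$ with no cycle of length at most $k$, in which every set of at most two vertices has a common in-neighbour.
\end{theorem}

Take such a graph $D$, with vertex set $V$. Choose words $a(v)\in\B^r$, for $v\in V$, at pairwise Hamming distance at least $3$; this is possible with $r=3|V|$. Our network has the coordinates $(v,s)\in V\times[r]$. For a state $x$, write $x_u\in\B^r$ for its block of coordinates over $u\in V$. Define
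$$
f_{v,s}(x)=1\quad\Longleftrightarrow\quad x_u=a(v)\ \text{ for every in-neighbour $u$ of $v$ in $D$.}
$$
This is an and-net. Every vertex of $D$ has an in-neighbour, so no $f_{v,s}$ is constant.

If $\G(f)(x)$ has an edge entering the block over $v$, then $x_u$ is within distance $1$ of $a(v)$ for every in-neighbour $u$ of $v$. This cannot hold for two distinct vertices $v,v'$, since they have a common in-neighbour and $a(v),a(v')$ are at distance at least $3$. So all the edges of a local graph enter the same block.

A cycle of $\G(f)$ projects to a nonempty closed walk of $D$, so it enters more than $k$ different blocks. It is therefore not $k$-local. This proves point 2 of Theorem B. It also shows that Proposition \ref{prop:initial} is false with any constant in place of $R$.

\section{Additional remarks}
\label{sec:addition}

\subsection{Multivalued networks}
\label{sec:multi}

Let $X=\prod_{i=1}^n\{0,\ldots,q_i\}$ and $F:X\to X$. We use the local graphs of \cite{Ric10}. The graph $\G(F)(x)$ has an edge $(j,i)$ of sign $s$ if, for some $\eta\in\{-1,+1\}$ with $x+\eta e^j\in X$, the integer
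$$
\eta\,\bigl(F_i(x+\eta e^j)-F_i(x)\bigr)
$$
is nonzero and has sign $s$. Sums are now taken in $\mathbb{Z}^n$. The graph $\G(F)$, $k$-locality and $\delta$ are defined as before.

\begin{thmc}
If $F:X\to X$ has no fixed point, then $F$ has a $K(n)$-local negative cycle, whatever the values of $q_1,\ldots,q_n$.
\end{thmc}
\begin{proof}
Call a nonempty product of intervals $Y\subseteq X$ an \emph{invariant box} if $F(Y)\subseteq Y$. A minimal invariant box is not a point. We restrict $F$ to such a box and drop the coordinates which are constant on it; this only removes vertices and edges from the local graphs. So we may assume that $X$ is the only invariant box and that all $q_i\geqslant1$.

Suppose that $F$ has no $K(n)$-local negative cycle. The proofs of Proposition \ref{prop:initial} and Lemma \ref{lem:balance} use only property \eqref{eq:dep} and the fact that $\G(F)$ is the union of the local graphs. They therefore apply to $F$, and give $v$, $B=\{u:\delta(u,v)\leqslant1\}$ and $\varepsilon$. After replacing $x_i$ by $q_i-x_i$ for all $i\in B$ with $\varepsilon(i)=-1$, no negative edge has both ends in $B$.

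We now pass to a Boolean network by summing bits, as in \cite{FK18,Ton19}. Its coordinates are the pairs $(i,s)$ with $1\leqslant s\leqslant q_i$. For a Boolean state $y$, let $\varphi(y)_i$ be the number of $s$ with $y_{i,s}=1$, and define
$$
f_{i,s}(y)=1\quad\Longleftrightarrow\quad F_i(\varphi(y))\geqslant s.
$$
Then $\varphi\circ f=F\circ\varphi$. An edge from $(j,r)$ to $(i,s)$ in $\G(f)(y)$ yields an edge $(j,i)$ of the same sign in $\G(F)(\varphi(y))$.

It follows that $\widetilde B=\{(i,s):i\in B\}$ is a monotone module of $f$. A local path to $(v,1)$ from outside $\widetilde B$ would project to a local walk to $v$ from outside $B$, and there is no such walk. By Proposition \ref{prop:module}, $f$ has a trap space $\tau$ with at least one fixed coordinate. Then $\varphi(\tau)$ is a product of intervals different from $X$, and $F(\varphi(\tau))=\varphi(f(\tau))\subseteq\varphi(\tau)$. This is a contradiction.
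\end{proof}

\subsection{Most permissive dynamics}

The attractors of the most permissive semantics of a Boolean network are exactly its minimal trap spaces \cite{PKCH20}. For this semantics, Theorem A is thus a full version of Thomas' second rule. Each attractor which is not a fixed point is accompanied by a negative cycle on its oscillating components. This cycle is seen at polylogarithmically many states of the attractor itself, even if the network has fixed points elsewhere.

\subsection{Subnetworks}

The absence of $K(n)$-local negative cycles is inherited by subnetworks. Under this hypothesis, therefore, every subnetwork has a fixed point. The proof of Theorem A shows how one is reached. At each stage it finds a trap carried by a set of coordinates which induces no negative cycle, and one continues inside that trap space. These sets take the place of the strong components in the classical argument.

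\section{Conclusion}

Thomas' rule on negative cycles fails at a single state, but for the absence of fixed points it holds at $O(\log^2 n)$ states, in every Boolean or multivalued network. The bound is of asymptotic interest: it is smaller than the trivial bound $n$ for $n>800$, and we have not tried to optimize the constant.

We have not determined the optimal order of growth. The only lower bound we know for Theorem A is $2$, which follows from \cite{Rue17}, and we do not know whether some constant suffices. By Theorem B, a constant bound cannot come from an improvement of Proposition \ref{prop:initial} alone. Our results also say nothing about a cyclic attractor of the asynchronous dynamics which lies in no minimal trap space.

\end{document}
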